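# Universal horizon structure and thermal stability of charged black holes from regularized electric potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear electrodynamics built from the potential $Q/\sqrt{r^2+r_0^2}$ was recently found to have black holes with up to three horizons and a thermally stable phase governed by two critical charges. We prove that this structure holds for an infinite-dimensional class of regularized potentials. Let $\sigma$ be the effective charge density of the potential. If $1/\sigma$ is convex, there are at most three horizons and exactly one triple-horizon solution, and we classify all masses and charges. If $\sigma^{-1/4}$ is convex, there are two critical charges $q_c<q_{\min}$ and at most one thermally stable interval of radii. Both exponents are optimal: every weaker power condition admits five horizons or two stable intervals, respectively. The critical charges obey the sharp bounds $2/3\le q_c/q_{\min}\le\gamma\approx0.899$. For the original potential we find all critical values algebraically and show that its stable phase does not survive the exchange of charge. Another potential in the class gives asymptotically flat black holes that are locally stable in both the canonical and grand canonical ensembles.

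## I. Introduction

The Reissner–Nordström (RN) black hole inherits the divergence of the Coulomb field. Since Born and Infeld [1], nonlinear electrodynamics (NED) has offered a way to soften this divergence, and its coupling to gravity has produced many new black holes [2]. One can construct such a theory by prescribing a regular potential for a point charge and recovering the dynamics from it.

Mazharimousavi [3] studied the black holes obtained in this way from $\phi=Q/\sqrt{r^2+r_0^2}$. He found four mass regimes, up to three horizons, and a triple horizon. He also found that the heat capacity becomes positive on a finite interval of radii above a first critical charge, and that extremal black holes appear at a second. This picture was supported by plots for representative parameters. Since the potential is one choice among many, it is natural to ask how much of the picture depends on it.

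The available general results do not answer this question. Causal theories have at most two horizons [4,5], and the thermodynamics of models with monotone electrostatic fields was analyzed in [6]. Here, however, the field vanishes both at the center and at infinity, so neither analysis applies. Additional horizons have been studied model by model [7,8]. For neutral smeared sources, Azreg-Aïnou [9] bounded the number of horizons by the number of inflection points of the mass profile. A decreasing density alone does not ensure the simplest horizon structure [8].

We show that the horizon structure of [3] follows from one convexity condition on the effective charge density, and its thermal structure from a second. The conditions belong to Borell's scale of generalized concavity [10], and we find the optimal exponent for each. Our proofs compare a density with one whose appropriate power is affine, a standard device in convex geometry [11]. The same comparison gives sharp bounds on the critical charges.

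In Sec. II we construct the solutions and classify their horizons. Section III treats thermal stability. Section IV concerns degenerate horizons and linear perturbations, and Sec. V the shadow. We conclude in Sec. VI.

## II. The solutions and their horizons

We use geometrized Gaussian units, take $Q>0$, and set $x=r/r_0$, $m=M/r_0$, $q=Q/r_0$. Write the potential as $\phi=(Q/r_0)\psi(x)$, with $\psi(\infty)=0$. Its effective density is
$$\sigma=-x^{-2}(x^2\psi')'.$$
We assume that $\sigma\ge0$ is bounded and nonincreasing, with $\int_0^\infty\sigma x^2dx=1$. Its support ends at some $R\le\infty$. Define
$$F=\int_0^x\sigma s^2\,ds,\qquad J=\int_x^\infty\frac{\sigma}{s^2}\,ds,\qquad \varepsilon=-\psi'=\frac F{x^2}.\tag{1}$$

We say that $\sigma\in\mathcal K_n$ if $\sigma^{-1/n}$ is convex, with the value $+\infty$ beyond $R$. These classes shrink as $n$ increases. Their members are locally Lipschitz on $(0,R)$, have one-sided derivatives there, and may jump to zero at $R$.

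The class $\mathcal K_4$ contains all log-concave profiles and all profiles proportional to $(1+x^a)^{-b}$ with $a\ge1$ and $ab\ge4$. Examples are:

| Potential $\psi$ | Density $\sigma$, up to a factor |
|---|---|
| $(1+x^2)^{-1/2}$, the model of [3] | $(1+x^2)^{-5/2}$ |
| $\operatorname{erf}(x)/x$ | $\exp(-x^2)$ |
| $2\arctan(x)/(\pi x)$ | $(1+x^2)^{-2}$ |
| $(1+2x)/[2(1+x)^2]$, the cored Dehnen profile [12] | $(1+x)^{-4}$ |

The density only describes the potential; there is no charged matter. The displacement field is $D=Q/r^2$, and the theory is specified by its Hamiltonian,
$$H'(D)=\beta\,\varepsilon\big(\sqrt{\beta/D}\big),\qquad H(0)=0,\qquad \beta=Q/r_0^2 .\tag{2}$$
It reduces to Maxwell theory at weak fields. The coupling is $\beta$, so within one theory $q^2=\beta Q$.

For $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, Einstein's equations reduce to $d(rf)/dr=1-2r^2H$ [2]. Their solution is
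$$f=1-\frac{2m}x+\frac{q^2U}x,\qquad U=\int_x^\infty h\,ds,\qquad h=4x^2\!\int_x^\infty\frac{\varepsilon}{s^3}\,ds=\frac F{x^2}+x^2J.\tag{3}$$
Differentiation verifies
$$xh'=2h-4\varepsilon,\qquad U=\tfrac13(4\psi-xh).\tag{4}$$
Moreover, $h\sim\frac43\sigma(0)x$ at the center and $h\sim x^{-2}$ at infinity.

We first show that $h$ has a single maximum when $\sigma\in\mathcal K_1$. Consider
$$V=x^3\varepsilon'=x^3\sigma-2F,\qquad dV=x^2\,d(x\sigma).$$
This function is positive near the center and tends to $-2$. For each $c>0$, the function $x-c/\sigma$ is concave. Hence the sets $\{x\sigma\ge c\}$ are intervals, and within its support $x\sigma$ can be constant on an interval only at its maximum. Thus $V$ is first nondecreasing and then strictly decreasing up to $R$. It changes sign exactly once, at a point $x_e$ where $\varepsilon$ is largest.

Integration by parts in (4) gives
$$h'=4x\int_x^\infty\frac{\varepsilon'}{s^2}\,ds,\qquad xh''=h'-4\varepsilon'.\tag{5}$$
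The integral diverges to $+\infty$ at the center, decreases strictly on $(0,x_e)$, and is negative for $x\ge x_e$. Therefore $h'$ has exactly one zero $x_t$, and
$$x_t<x_e,\qquad h''(x_t)<0.\tag{6}$$

The horizons are the solutions of
$$q^2=\Theta(x):=\frac{2m-x}{U(x)},\qquad 0<x<2m.$$
Direct differentiation gives
$$\Theta'=\frac{2h\,(m-\mu)}{U^2},\qquad \mu:=\frac12\Big(x+\frac Uh\Big)=\frac x3+\frac{2\psi}{3h},\qquad \mu'=-\frac{Uh'}{2h^2}.\tag{7}$$
So $\mu$ has a single minimum, at $x_t$, and diverges at both ends. Define
$$m_{\min}=\mu(x_t),\qquad q_{\min}^2=\frac1{h(x_t)},\qquad q_0^2=\Theta(0)=\frac{3m}{2\psi(0)}.\tag{8}$$
Since $(xf)'=1-q^2h$, a horizon is degenerate exactly when $q^2h=1$, or equivalently $\mu=m$. Its order exceeds two only at $x_t$, where (6) makes it exactly three.

Near the center, $f=1-(q_0^2-q^2)U(0)/x+O(x)$. The Ricci scalar $q^2(2h+xh')/r^2$ always diverges there. The singularity is spacelike for $q<q_0$ and timelike for $q\ge q_0$.

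### A. $m\le m_{\min}$

By (7), $\Theta$ decreases strictly. There is one horizon for $q<q_0$ and none for $q\ge q_0$. The horizon is simple except at $(m,q)=(m_{\min},q_{\min})$, where it is triple.

### B. $m_{\min}<m\le m_c$

For $m>m_{\min}$, the equation $\mu=m$ has two roots. The function $\Theta$ falls from $q_0^2$ to a minimum $q_1^2$, rises to a maximum $q_2^2$, and then falls to zero. The inequality $\Theta(x)>\Theta(0)$ is equivalent to $2m\int_0^xh>xU(0)$. Hence $q_2-q_0$ has the sign of $m-m_c$, where
$$m_c=\frac{2\psi(0)}{3}\left[\max_{x>0}\frac1x\int_0^xh\,ds\right]^{-1}.\tag{9}$$
At $m=m_c$ we have $\Theta(x)=\Theta(0)$ for some $x>0$. This is impossible in case A, so $m_c>m_{\min}$.

For $m_{\min}<m<m_c$ the horizons are as follows.

| Charge | Horizons |
|---|---|
| $q<q_1$ | one simple |
| $q=q_1$ | simple outer, double inner |
| $q_1<q<q_2$ | three simple |
| $q=q_2$ | double outer, simple inner |
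| $q_2<q<q_0$ | one simple, on the small branch |
| $q\ge q_0$ | none |

At $m=m_c$ we have $q_2=q_0$, and only the double horizon remains at this charge.

### C. $m_c<m$

Now $q_1<q_0<q_2$. The first three rows of the table apply for $q<q_0$. There are two simple horizons for $q_0\le q<q_2$, one double horizon at $q_2$, and none beyond.

### D. Optimality and exact values

The assumption $\sigma\in\mathcal K_1$ cannot be replaced by $\sigma\in\mathcal K_n$ with $n<1$. Only the product $q^2\sigma$ enters $f$, so we may prescribe it:
$$q^2\sigma=\frac{27}{10}\times\begin{cases}1,&x\le1,\\ [1+A(x-1)]^{-n},&1<x\le L,\\ 0,&x>L.\end{cases}$$
This profile belongs to $\mathcal K_n$. The horizons solve
$$N(x):=x-q^2\int_0^xh\,ds=2m-q^2U(0),$$
and we choose $m$ to make the right side $0.15$.

The core $x\le1$ alone gives $q^2h=0.9(4x-3x^2)$ inside and $0.9/x^2$ outside. Its values of $N$ at $x=2/5,\,1,\,2$ are $0.1696,\,0.1,\,0.65$. On $[0,2]$, the tail adds at most $4\int_1^\infty q^2\sigma s^{-2}ds$ to $q^2h$. This tends to zero as $A\to\infty$, uniformly in $L$. We can therefore fix $A\ge1$ so that $N(2/5)>0.15>N(1)$ and $N(2)>0.15$ for every $L$.

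On $[1,L]$ we have
$$q^2h\ge q^2x\sigma/3\ge0.9A^{-n}x^{1-n}.$$
Thus $N(L)<0$ for large $L$. Since $N(0)=0$ and $N(\infty)=\infty$, there are at least five horizons. We have proved:

**Theorem 1.** *Every $\sigma\in\mathcal K_1$ has the horizon structure of cases A–C. In particular, there are at most three horizons, counted with multiplicity, and exactly one pair $(m,q)$ with a triple horizon. For every $n<1$, some member of $\mathcal K_n$ gives at least five horizons.*

For the potential of [3], put $c=\sqrt{1+x^2}$ and $\tau=c-x$. Then
$$h=\frac{4x\tau^2}{c}=\frac{4\tau^2(1-\tau^2)}{1+\tau^2},\tag{10}$$
which is largest at $\tau^2=\sqrt2-1$. Equations (7) and (8) give
$$x_t^2=\frac{\sqrt2-1}2,\qquad q_{\min}^2=\frac{3+2\sqrt2}4,\qquad m_{\min}=\frac23\sqrt{1+\sqrt2}\approx1.0358.$$
The charge agrees with [3]. In the formula for $m_{\min}$ printed there, the factor $2\sqrt2+1$ should read $2(\sqrt2+1)$.

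At $m_c$, the conditions $q^2h=1$ and $3m=2q^2=x+2q^2/c$ reduce to $\tau(1+\tau)^2=1$. Its real root gives
$$m_c=\frac{(1+\tau)(1+\tau^2)}{6\tau(1-\tau)}\approx1.1945.$$

## III. Thermal stability of the black holes

In this section $x$ denotes the horizon radius. With $S=\pi r_0^2x^2$, the temperature and the heat capacity at fixed charge are
$$T=\frac{1-q^2h}{4\pi r_0x},\qquad C=2\pi r_0^2x^2\,\frac{1-q^2h}{q^2k-1},\qquad k:=h-xh'=\frac{3F}{x^2}-x^2J.\tag{11}$$
As in [3], thermal stability means $T>0$ and $C>0$, that is,
$$h<q^{-2}<k.\tag{12}$$
This requires $h'<0$, and hence $x>x_t$. Then $(xf)'>0$ at all larger radii, so a stable horizon is the event horizon. The Davies points [13], where $dT/dx$ vanishes, solve $q^2k=1$.

### A. The two critical charges

Let $\sigma\in\mathcal K_4$. We show that $k$ has a single maximum. From (3) and (11),
$$k'=-\frac{2G}{x^3},\qquad G:=\tfrac12x^4h''=3F+x^4J-2x^3\sigma.\tag{13}$$
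With $\lambda=-x\sigma'/\sigma\ge0$, the derivative of $G$ on $(0,R)$ is
$$G'=4x^3J+2x^2\sigma(\lambda-2).\tag{14}$$
We take left derivatives. By convexity of $\sigma^{-1/4}$, the right derivative of $G$ is at least as large.

We claim that $G'>0$ at every zero of $G$ in $(0,R)$. There are three cases.

If $\lambda\ge2$, the claim follows from (14), because $J>0$.

If $\lambda=0$, convexity and monotonicity make $\sigma$ constant on $(0,x]$. Then $G=x^4J-x^3\sigma<0$, so $x$ is not a zero.

If $0<\lambda<2$, the tangent line to $\sigma^{-1/4}$ at $x$ gives
$$\sigma(tx)\le\sigma(x)\,[1-\lambda(1-t)/4]^{-4},\qquad 0\le t\le1.$$
Therefore
$$\frac{3F}{x^3\sigma}\le3\int_0^1\frac{t^2\,dt}{[1-\lambda(1-t)/4]^4}=\frac4{4-\lambda}.\tag{15}$$
The integral follows from the substitution $t\mapsto t/[1-\lambda(1-t)/4]$. At a zero of $G$, (15) implies $x^4J\ge2x^3\sigma(2-\lambda)/(4-\lambda)$. Inserting this in (14) yields
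$$G'\ge2x^2\sigma\,\frac{\lambda(2-\lambda)}{4-\lambda}>0,\tag{16}$$
which proves the claim.

It follows that $G$ has at most one zero in $(0,R)$. By (6), it is negative at $x_t$. If $R<\infty$, then $G=3$ beyond $R$. If $R=\infty$, then $G$ must become positive, since a positive decreasing function $h$ cannot remain concave.

Thus $k$ increases strictly up to a point $x_c>x_t$ and decreases strictly afterwards. It tends to zero at both ends. Define
$$q_c^2=1/k(x_c).\tag{17}$$
Since $k(x_c)>k(x_t)=h(x_t)$, we have $q_c<q_{\min}$.

For $q>q_c$, the equation $q^2k=1$ has exactly two roots $x_a<x_b$. If $q<q_{\min}$, then $T>0$ at every radius. If $q\ge q_{\min}$, then $x_a\le x_t$, and the largest root $x_{\rm ext}$ of $q^2h=1$ lies in $[x_t,x_b)$. Condition (12) now gives:

**Theorem 2.** *For every $\sigma\in\mathcal K_4$, the set of thermally stable horizon radii is*

- *empty if $q\le q_c$;*
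- *the interval $(x_a,x_b)$ between the two Davies points if $q_c<q<q_{\min}$;*
- *the interval $(x_{\rm ext},x_b)$ if $q\ge q_{\min}$.*

For the potential of [3], we have $k=8x^2-4x^3(3+2x^2)/c^3$. The condition $k'=0$ reads $x(9+10x^2+4x^4)=4c^5$. Squaring it, and also using it to simplify $k$, gives
$$12y^3+20y^2+y=16,\qquad q_c^2=\frac{9+10y+4y^2}{24y}\approx1.0526,\qquad y=x_c^2.\tag{18}$$
This identifies the value given numerically in [3].

### B. Optimality of the exponent

Theorem 2 fails in every $\mathcal K_n$ with $n<4$. Since the classes are nested, it suffices to take $2<n<4$. Let $\sigma\propto(1+x)^{-n}$ for $x\le L$, and zero beyond. Inside the support,
$$\lambda=\frac{nx}{1+x},\qquad \frac{3F}{x^3\sigma}=3\int_0^1\frac{t^2\,dt}{[1-\lambda(1-t)/n]^n}.$$
The last expression increases strictly with $\lambda$ and equals $1$ at $\lambda=0$. At $\lambda=2$ it exceeds $2$, by the integral in (15) and the inequality $(1-s/n)^{-n}>(1-s/4)^{-4}$ for $0<s<2$. Hence it equals $2$ at a radius $L_0$ where $\lambda<2$.

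First set $L=L_0$. Then $J(L_0)=0$, so (13) and (14) give $G(L_0^-)=0$ and $G'(L_0^-)<0$. Also $h'(L_0)=-2F(L_0)/L_0^3<0$. Choose $x_*$ slightly below $L_0$, with $G(x_*)>0$ and $h'(x_*)<0$.

Now reduce $L$ slightly, keeping $L>x_*$. Both inequalities persist, while $G(L^-)=3F-2L^3\sigma$ becomes negative. Thus $k$ decreases at $x_*$ and increases just before $L$. Its minimum on $[x_*,L]$ occurs at an interior point $x_m$. Choose $q$ so that
$$k(x_m)<q^{-2}<\min\{k(x_*),k(L)\}.$$

Let $\bar x$ be the first root of $q^2k=1$ after $x_*$. Since $\sigma\in\mathcal K_1$, the function $h$ decreases beyond $x_*$, and $h(\bar x)<k(\bar x)=q^{-2}$. Hence $T>0$ from just below $\bar x$ onwards. Radii just below $\bar x$ and near $L$ are stable, while $x_m$ is not. We conclude:

**Theorem 3.** *For every $n<4$, some member of $\mathcal K_n$ has at least two disjoint thermally stable intervals at the same charge.*

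### C. Sharp bounds on the critical charges

The ratio $(q_c/q_{\min})^2=\max h/\max k$ depends only on the shape of $\sigma$.

For the lower bound, write the nonincreasing density as a positive superposition of uniform balls. A ball of unit density and radius $a$ contributes
$$h_a=\begin{cases}4x/3-x^2/a,&x\le a,\\ a^3/(3x^2),&x\ge a,\end{cases}\qquad k_a=\min\Big(\frac{x^2}a,\frac{a^3}{x^2}\Big).$$
These satisfy $k_a(x)\le\frac94h_a(2x/3)$, with equality only at $a=x$. To check this, scale $x$ to $1$. The inequality becomes:

- $a^3\le27a^3/16$ for $a\le2/3$;
- $a^3\le2-1/a$ for $2/3\le a\le1$;
- $1/a\le2-1/a$ for $a\ge1$.

The middle one holds at the endpoints, and so throughout by concavity of $2-1/a-a^3$. Superposition gives $\max k\le\frac94\max h$, with equality only for a single ball.

For the upper bound, introduce $z=x^4J/F$ on $(0,R)$. Monotonicity of $\sigma$ gives $0<z<3$, and
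$$\frac kh=\frac{3-z}{1+z},\qquad \frac{xh'}h=-2\,\frac{1-z}{1+z},\qquad \frac{xz'}z=4-\sigma\Big(\frac{x^3}F+\frac1{xJ}\Big).\tag{19}$$
In particular, $z(x_t)=1$ and $z\to0$ as $x\to R$.

Consider the Dehnen density $\sigma_*=3(1+x)^{-4}$, and put $p=x/(1+x)$. Here $x^3\sigma_*/F=3(1-p)$. The inequality $1-p+pt\ge t^p$ gives $\sigma_*(tx)\le\sigma_*(x)t^{-4p}$, so $\sigma_*/(xJ)\ge1+4p$. By (19), $xz'/z\le-p<0$. Thus $z$ decreases from $3$ to $0$, and we can write $xz'=-W(z)$ with $W>0$ on $(0,3)$.

Now take any $\sigma\in\mathcal K_4$ and fix $x<R$. There is a profile $\tilde\sigma(s)=\alpha\sigma_*(s/\ell)$ with the same $F(x)$ and $J(x)$: the value of $z$ fixes $\ell$, and then $F$ fixes $\alpha$. The difference $\sigma-\tilde\sigma$ has vanishing weighted integrals over both $(0,x)$ and $(x,\infty)$. It is therefore nonnegative somewhere on each side of $x$.

The set $\{\sigma\ge\tilde\sigma\}$ is an interval, because $\sigma^{-1/4}$ is convex and $\tilde\sigma^{-1/4}$ is affine. Hence $\sigma(x)\ge\tilde\sigma(x)$, and (19) gives
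$$xz'\le-W(z).\tag{20}$$
We may now use $z$ as the integration variable. For $x_t<x<R$,
$$\frac{k(x)}{h(x_t)}\ge\frac{3-z}{1+z}\exp\left[-\int_z^1\frac{2(1-\zeta)}{(1+\zeta)W(\zeta)}\,d\zeta\right],\tag{21}$$
with equality for $\sigma_*$. Taking the supremum over $0<z<1$ shows that $\sigma_*$ minimizes $\max k/\max h$. Its functions are
$$h_*=4x^2\left[\frac1x-3\ln\Big(1+\frac1x\Big)+\frac2{1+x}+\frac1{2(1+x)^2}\right],\qquad k_*=\frac{4x}{(1+x)^3}-h_*.$$

**Theorem 4.** *Every $\sigma\in\mathcal K_4$ satisfies*
$$\frac23\le\frac{q_c}{q_{\min}}\le\gamma:=\sqrt{\frac{\max h_*}{\max k_*}}\approx0.899.\tag{22}$$
*The uniform ball attains the lower bound, and the Dehnen profile attains the upper bound.*

The potential of [3] gives $q_c/q_{\min}\approx0.850$.

### D. Exchange of charge

Local stability in the grand canonical ensemble requires $T>0$ and a positive definite Hessian of $M(S,Q)$. The coupling $\beta$ must be held fixed, so $r_0=\sqrt{Q/\beta}$. From
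$$M=\frac{r_+}2+\int_{r_+}^\infty s^2H(Q/s^2)\,ds$$
we obtain $M_Q=\phi(r_+)$ and
$$M_{QQ}=\frac{\psi+x\varepsilon}{2r_0},\qquad 2\pi r_+M_{SQ}=-\frac{q\varepsilon}{r_0},\qquad (2\pi r_+)^2M_{SS}=\frac{q^2k-1}{2r_0x}.$$
The Hessian is positive definite exactly when
$$(k-q^{-2})(\psi+x\varepsilon)>4x\varepsilon^2.$$
Positive temperature means $q^{-2}>h$, and $k=4\varepsilon-h$ by (4). Hence a radius $x$ is stable for some charge if and only if
$$h\left(\frac1\varepsilon+\frac x\psi\right)<2.\tag{23}$$

For the potential of [3], equation (10) makes the left side equal to $2(1+\tau^4)$. None of its black holes is stable against the exchange of charge.

For the Dehnen potential, up to $O(x^{-2})$,
$$x^2h=1-\frac{12}{5x},\qquad x^2\varepsilon=1-\frac3x,\qquad x\psi=1-\frac3{2x}.$$
Therefore
$$\frac2h-\frac1\varepsilon-\frac x\psi=\frac{3x}{10}+O(1),$$
and (23) holds at large $x$. At every sufficiently large charge, the black holes close enough to extremality are locally stable in both ensembles.

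Asymptotically flat examples with this property are known with a dilaton potential [14] and in power-Maxwell theory [15]. The present example has no scalar field and has a Maxwell weak-field limit.

## IV. Geometry near the event horizon

At a degenerate event horizon, (3) and (19) give
$$\frac{d^2f}{dr^2}\bigg|_{r_+}=\frac{2}{r_+^2}\,\frac{1-z}{1+z}.$$
For a double horizon with $x_+<R$, the near-horizon scaling limit is therefore $\mathrm{AdS}_2\times S^2$, with squared AdS radius $r_+^2(1+z)/(1-z)$. At the triple horizon $z=1$, and the limit is the Plebański–Hacyan product $\mathbb R^{1,1}\times S^2$ [16]. The cubic term retained in [3] is the first correction to this limit.

For smooth positive $\sigma\in\mathcal K_4$, we can also locate the special radii relative to the onset of dynamical instability. Moreno and Sarbach [17] proved that the exterior is linearly stable if
$$H>0,\qquad H'>0,\qquad 0<f\kappa\le3,\qquad \kappa:=DH''/H',$$
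hold throughout it. They also proved that modes of high multipole order grow if $\kappa<0$ on an exterior interval. In our case,
$$\kappa=-\frac{x\varepsilon'}{2\varepsilon}=1-\frac{x^3\sigma}{2F}\le1,$$
and $0<f<1$ outside the horizon. Their criterion thus gives stability for $x_+>x_e$ and instability for $x_+<x_e$.

At $x_c$ we have $h''=0$, so (5) gives $4\varepsilon'=h'<0$. Together with (6), this shows that
$$x_t<x_e<x_c.\tag{24}$$
The triple-horizon black hole is therefore always dynamically unstable. For $q$ just above $q_c$, the whole thermally stable interval is dynamically stable. So are the large Dehnen black holes of Sec. III D. In the model of [3], $x_e=1/\sqrt2$.

## V. Photon spheres and the shadow

As in [3], we consider null geodesics of the spacetime metric. Equations (3) and (4) give
$$2f-xf'=\frac2xP(x),\qquad P(x):=x+2q^2\psi(x)-3m.\tag{25}$$
The photon spheres are the zeros of $P$ where $f>0$. For the potential of [3], they solve the quartic
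$$(3m-x)^2(1+x^2)=4q^4,\qquad x<3m.$$

For any $\sigma\in\mathcal K_1$, the derivative $P'=1-2q^2\varepsilon$ vanishes at most twice. There are thus at most three photon spheres. Every black hole has at least one, because $f/x^2$ is positive in the exterior and vanishes at both ends. The loss of the photon sphere noted in [3] can occur only for naked singularities.

If $x_+\ge x_e$, then $P$ is convex in the exterior. At a simple horizon, $P(x_+)<0$. At a double horizon, $P(x_+)=0$ and $P'(x_+)=x_+h'/(2h)<0$. In either case the exterior photon sphere is unique. Since $3f=1-q^2h$ there, the shadow radius is
$$b_c=r_0\,x_{\rm ph}\sqrt{\frac3{1-q^2h(x_{\rm ph})}}.\tag{26}$$

## VI. Conclusion

The horizon structure found in [3] holds for every regularized potential whose effective density has convex $1/\sigma$. Its thermal phase diagram holds whenever $\sigma^{-1/4}$ is convex. Neither exponent can be improved, and the ratio of the critical charges lies in the sharp range (22). The Dehnen profile, for which $\sigma^{-1/4}$ is affine, attains the upper end of this range. It also has a phase that is stable against heat exchange, charge exchange and linear perturbations, which the original model lacks.

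The convexity conditions are sufficient and optimal within the scale $\mathcal K_n$; an individual density outside these classes may still have the same phase diagram. All our solutions are static, spherical and asymptotically flat. We have not treated rotation, a cosmological constant, or the photon polarization that follows the effective optical metric.

**Data availability.** No data were generated. Approximate decimal values are evaluations of the displayed formulas, and no proof depends on them.
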